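# Optimal Policies for Energy Harvesting Transmitters and Receivers with Decoding Costs: Effects of Finite Batteries and Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a link on which the transmitter pays for transmission and the receiver pays for decoding, each from its own harvested energy. Arafa and Ulukus found the throughput-optimal offline policy for unlimited batteries, a static channel, and convex costs. We remove all three restrictions. Both batteries may be finite, and the costs may be nonconvex nondecreasing functions of the rate that vary from slot to slot, with time sharing allowed within a slot. We show that optimal energy prices are determined, slot by slot, by one scalar search nested inside another, however long the horizon. These prices identify every optimal policy. The main tool is a *corner test*: a trial policy that leaves one battery full and the other empty reveals the direction in which its prices should move. We then give a deterministic algorithm that comes within $\varepsilon$ of the optimum in time nearly linear in the number of slots and polylogarithmic in $1/\varepsilon$. Both results extend to the two-way channel. Finally, we show that one finite battery already rules out a closed form: there is a static six-slot instance with integer data whose optimal powers cannot be expressed by radicals.

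## I. Introduction

Offline scheduling is well understood when only the transmitter harvests energy. Exact solutions are known for an unlimited battery [2], a finite battery [3], and a finite battery with fading [4]. Each follows a single water level, which changes only when the battery is empty or full.

When the receiver also harvests, every transmitted bit draws on two batteries. Reference [5] treats general utilities by time sharing and a generalized water-filling algorithm. Reference [6] minimizes the completion time when the receiver has a fixed on-power; its offline solution assumes unlimited batteries. Reference [7] treats two-way channels with decoding and processing costs by iterative methods.

Our starting point is the work of Arafa and Ulukus [1]. Their Theorem 1 solves the single-user problem by repeatedly choosing the largest constant rate that both nodes can sustain. This relies on time-invariant convex costs and unlimited batteries. Otherwise the rate in one slot must be traded against rates in other slots, and the trade depends on the relative value of the two energies.

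The closest methods come from energy storage. Reference [8] solves the one-store problem by running a constant price forward until a capacity constraint intervenes. For two stores, [9] proposes a Lagrangian algorithm and supports its optimality numerically, without a proof. As for running time, [10] is deterministic and nearly linear for one resource with nested bounds. The randomized interior-point method of [11] solves convex programs of bounded treewidth in nearly linear expected time, given membership tests and interior points. It applies to problems such as ours, but does not describe the exact optimum.

In this paper, we first give an exact recursive solution with two finite batteries and time-varying costs (Theorem 1). It covers fading, discrete rate sets, sleep modes, and the combination of processing and decoding costs suggested in [1]. We combine the constant-price look-ahead of [3], [4], [8] with the lattice technique of Topkis [12]. The new ingredients are the corner test and a procedure that always reaches a corner.

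We then obtain a deterministic nearly linear algorithm that needs only single-slot maximizations (Theorem 2), and extend both results to the two-way channel. Finally, we prove that the formula of [1] has no counterpart in radicals once a battery is finite (Theorem 3).

## II. Single-User Channel

### A. System Model and Energy Prices

There are $N\ge2$ slots of unit length, and all data are known in advance. Superscripts $m=1,2$ denote the transmitter and the receiver. Energy $E_i^m$ reaches node $m$ at the start of slot $i$ and enters an initially empty battery of capacity $B^m$. Whatever does not fit is lost. We may assume $E_i^m\le B^m\le 1+\sum_kE_k^m$, where the last value represents an unlimited battery.

The rates available in slot $i$ form a compact set $\mathcal R_i\subset[0,\bar r]$ containing $0$. Rate $r$ costs the two nodes the powers
$$c_i(r)=(f_i(r),\phi_i(r))\in[0,C]^2,$$
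where $f_i$ and $\phi_i$ are nondecreasing and lower semicontinuous. For example, $f_i(r)=(2^{2r}-1)/\gamma_i+\xi\,\mathbf 1\{r>0\}$ models a fading gain $\gamma_i$ and a processing cost $\xi$.

A policy time-shares finitely many rates in each slot, as in [5]. Its average rate and cost in slot $i$ are $\rho_i$ and $e_i$, and its throughput is $\sum_i\rho_i$. For convex costs on an interval, using the average rate throughout the slot is at least as good, so time sharing adds nothing.

Let $U_k^m=\sum_{i\le k}E_i^m$. Let $L_k^m=U_{k+1}^m-B^m$ for $0<k<N$, and put $L_0^m=0$ and $L_N^m=U_N^m$. The battery level obeys $b_{k+1}^m=\min\{B^m,b_k^m-e_k^m+E_{k+1}^m\}$. Unrolling this recursion shows that a policy is feasible iff
$$\sum_{i=s}^k e_i^m\le U_k^m-L_{s-1}^m,\qquad 1\le s\le k\le N,\quad m=1,2. \tag{1}$$

We assume that the idle policy satisfies (1) with slack at least $\beta>0$. If idling is free, $\beta=\min\{E_1^1,E_1^2\}$ will do. This excludes no feasible instance of [1]. There, if idling exhausts a battery by slot $k$, then every feasible policy idles through slot $k$, and these slots can be removed.

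Let $Q_k=[L_k^1,U_k^1]\times[L_k^2,U_k^2]$. Note that $Q_0$ and $Q_N$ are single points. A *path* is a sequence of states $S_k\in Q_k$, with increments $x_i=S_i-S_{i-1}$.

Every feasible policy has a path. We take $x_i$ to be $e_i$ plus the energy *discarded* after slot $i$, meaning the overflow at the next arrival, or the leftover if $i=N$. Then $S_k^m=U_k^m$ says that node $m$ carries nothing over, and we call it *empty*. Similarly, $S_k^m=L_k^m$ says that it starts slot $k+1$ *full*.

Put $P=N\bar r/\beta$ and $\Lambda=[0,P]^2$. For a price pair $\lambda\in\Lambda$ and for $x\in\mathbb R^2$, define
$$h_i(\lambda)=\max_{r\in\mathcal R_i}\{r-\lambda\cdot c_i(r)\},\qquad u_i(x)=\min_{\lambda\in\Lambda}\{h_i(\lambda)+\lambda\cdot x\}. \tag{2}$$
Equivalently, $h_i(\lambda)$ is the maximum of $\rho-\lambda\cdot e$ over the compact convex set
$$K_i=\operatorname{conv}\{(r,e):r\in\mathcal R_i,\ c_i(r)\le e\le(C,C)\}.$$
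We will work with the path problem
$$\max_{S_k\in Q_k}\ \sum_{i=1}^Nu_i(S_i-S_{i-1}) \tag{3}$$
and the convex function
$$J(\boldsymbol\lambda)=\sum_{i=1}^Nh_i(\lambda_i)+\sum_{k=0}^N\sigma_k(\lambda_k-\lambda_{k+1}),\qquad\boldsymbol\lambda\in\Lambda^N, \tag{4}$$
where $\sigma_k(d)=\max_{S\in Q_k}d\cdot S$ and $\lambda_0=\lambda_{N+1}=0$.

For $S_k\in Q_k$, we call a change of prices at time $k$, that is, between slots $k$ and $k+1$, *legal* if coordinate $m$ falls only when $S_k^m=U_k^m$ and rises only when $S_k^m=L_k^m$. This is equivalent to $\sigma_k(\lambda_k-\lambda_{k+1})=(\lambda_k-\lambda_{k+1})\cdot S_k$.

**Lemma 1.** *Take any path and any policy, feasible or not, and let $Y=\sum_{i,m}(e_i^m-x_i^m)^+$. Following the policy for a fraction $\beta/(\beta+Y)$ of each slot, and idling otherwise, is feasible and yields throughput at least $\sum_i\rho_i-PY$. The maximum throughput equals both the value of (3) and $\min J$.*

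**Proof:** The increments of a path satisfy (1), so the policy violates each constraint by at most $Y$. The idle policy has slack $\beta$, so the mixture is feasible. It loses at most $N\bar rY/(\beta+Y)\le PY$ in throughput.

By the minimax theorem,
$$u_i(x)=\max_{(\rho,e)\in K_i}\Big\{\rho-P\sum_m(e^m-x^m)^+\Big\}.$$
Every point of $K_i$ is matched or improved by time sharing. Hence some feasible policy achieves at least the value of (3). Conversely, the path of a feasible policy has $x_i\ge e_i$, and so $u_i(x_i)\ge\rho_i$.

Finally, we have
$$\sum_{i=1}^N\lambda_i\cdot x_i=\sum_{k=0}^N(\lambda_k-\lambda_{k+1})\cdot S_k. \tag{5}$$
Exchanging the maximum over paths with the minimum over $\Lambda^N$ shows that (3) has value $\min J$. ∎

We order the two prices in opposite directions, and set
$$\lambda\wedge\mu=(\min\{\lambda^1,\mu^1\},\max\{\lambda^2,\mu^2\}),\qquad \lambda\vee\mu=(\max\{\lambda^1,\mu^1\},\min\{\lambda^2,\mu^2\}).$$
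Let $r_i(\lambda)$ be the smallest maximizer in the definition of $h_i(\lambda)$.

**Lemma 2.** *We have $h_i(\lambda\wedge\mu)+h_i(\lambda\vee\mu)\le h_i(\lambda)+h_i(\mu)$. Moreover, $r_i(\lambda)$ is nonincreasing in each price.*

**Proof:** The inequality is an equality unless one pair is strictly smaller in both coordinates. So let $\lambda=(a,b)$ and $\mu=(a',b')$ with $a<a'$ and $b<b'$. Let $r$ and $r'$ be maximizers at $(a,b')$ and $(a',b)$.

If $r\ge r'$, use $r$ at $\lambda$ and $r'$ at $\mu$. The resulting sum exceeds the left side by $(b'-b)(\phi_i(r)-\phi_i(r'))\ge0$. If $r<r'$, use $r'$ at $\lambda$ and $r$ at $\mu$. The excess is then $(a'-a)(f_i(r')-f_i(r))\ge0$.

For the second claim, raising a price penalizes a larger rate at least as much as a smaller one. Thus no rate above $r_i(\lambda)$ can become strictly better than $r_i(\lambda)$. ∎

### B. Trial Policies and the Corner Test

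For a *parameter* $z\in\mathbb R^2$, let $\pi(z)$ be the nearest point of $\Lambda$, and define
$$X_i(z)=\{e+\pi(z)-z:\ (\rho,e)\text{ maximizes }\rho-\pi(z)\cdot e\text{ over }K_i\}.$$
The term $\pi(z)-z$ discards energy at price $0$, or makes a fictitious purchase at price $P$. The sets $X_i(z)$ are nonempty, convex and locally bounded, and their graph is closed.

For $x\in X_i(z)$ and $\lambda=\pi(z)$, we have
$$h_i(\mu)\ge h_i(\lambda)-x\cdot(\mu-\lambda)-\delta\qquad\text{for all }\mu\in\Lambda, \tag{6}$$
with $\delta=0$, because $(\lambda-z)\cdot(\mu-\lambda)\ge0$. Positive $\delta$ will be used in Section III. Legal changes of $z$ are defined as for prices, and they induce legal changes of $\pi(z)$.

We will fix the prices one at a time. Suppose that $\lambda_1,\dots,\lambda_{j-1}$, and possibly $\lambda_j^1$, are already *frozen*. A *start* for node $m$ is a pair $(z^m,S_{j-1}^m)$ of the following kind.

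- If $\lambda_j^m$ is frozen, then $z^m=\lambda_j^m$ and $S_{j-1}^m$ is any real number.
- Otherwise, $S_{j-1}^m\in[L_{j-1}^m,U_{j-1}^m]$ and the change from $\lambda_{j-1}^m$ to $z^m$ is legal.

The starts of a node form a curve. It is a line in the first case, and two half-lines joined by a segment in the second.

A *trial* consists of parameters $z_j,\dots,z_t$ and states $S_{j-1},\dots,S_t$ such that:

- $(z_j,S_{j-1})$ gives a start for both nodes;
- $S_i-S_{i-1}\in X_i(z_i)$ for $j\le i\le t$;
- for $j\le i<t$, we have $S_i\in Q_i$ and the change from $z_i$ to $z_{i+1}$ is legal.

Its prices are $\lambda_i=\pi(z_i)$. The trial *ends high* if $S_t^1\le L_t^1$ and $S_t^2\ge U_t^2$. It *ends low* if $S_t^1\ge U_t^1$ and $S_t^2\le L_t^2$. In each case, it has reached or passed a corner of $Q_t$ at which one battery is full and the other is empty.

**Lemma 3 (corner test).** *Suppose a trial ends high. Let $\boldsymbol\mu\in\Lambda^N$ agree with the frozen prices, and obtain $\boldsymbol\mu'$ by replacing $\mu_i$ with $\mu_i\wedge\lambda_i$ for $j\le i\le t$. Then $J(\boldsymbol\mu')\le J(\boldsymbol\mu)+N\delta$. If the trial ends low, the same holds with $\vee$.*

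**Proof:** For prices $\nu=(\nu_j,\dots,\nu_t)$ that agree with the frozen ones, let
$$F(\nu)=\sigma_{j-1}(\lambda_{j-1}-\nu_j)+\sum_{i=j}^th_i(\nu_i)+\sum_{i=j}^{t-1}\sigma_i(\nu_i-\nu_{i+1})+\nu_t\cdot S_t.$$
Put $\Delta_i=\nu_i-\lambda_i$. By legality and (6),
$$F(\nu)-F(\lambda)\ge-\Delta_j\cdot S_{j-1}-\sum_{i=j}^t\Delta_i\cdot(S_i-S_{i-1})+\sum_{i=j}^{t-1}(\Delta_i-\Delta_{i+1})\cdot S_i+\Delta_t\cdot S_t-N\delta.$$
A frozen coordinate causes no difficulty in the first term, since $\Delta_j$ vanishes there. The terms involving $\Delta$ cancel, so $F(\nu)\ge F(\lambda)-N\delta$.

Next, with $\wedge$ and $\vee$ applied slot by slot,
$$F(\lambda\wedge\mu)+F(\lambda\vee\mu)\le F(\lambda)+F(\mu).$$
For the $h_i$ this is Lemma 2. Each $\sigma_i$ with $i\ge j$ is a sum of convex functions of a difference of two scalars. The two new differences lie between the old ones and have the same sum, so convexity gives the inequality. The first and last terms of $F$ are sums of functions of one scalar and give equality. Combining the two inequalities yields $F(\lambda\wedge\mu)\le F(\mu)+N\delta$.

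Finally, $J-F$ depends on $\mu_j,\dots,\mu_t$ only through
$$\max_{S\in Q_t}\{(S-S_t)\cdot\mu_t-S\cdot\mu_{t+1}\}.$$
Since the trial ends high, $S^1-S_t^1\ge0$ and $S^2-S_t^2\le0$ on $Q_t$. Lowering $\mu_t^1$ and raising $\mu_t^2$ therefore cannot increase this maximum. The other case is symmetric. ∎

It remains to steer a trial into one of the two corners. A *ray* from time $s$ continues from $S_s$ to time $N$ with a constant parameter $z$ and increments in $X_k(z)$, ignoring the sets $Q_k$.

A time $k>s$ is *upper* if $S_k^m\ge U_k^m$ for some $m$, and *lower* if $S_k^m\le L_k^m$ for some $m$. It is *strictly* upper or lower if the inequality is strict. We classify rays as follows.

- A ray is *fast* if it has a strictly upper time with no lower time at or before it.
- A ray is *slow* if it has a strictly lower time with no upper time at or before it.
- Otherwise it is *balanced*.

Being fast and being slow are disjoint open conditions on the sequence of states.

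**Lemma 4.** *Given any start for one node, at most $N$ scalar searches produce a trial that has this start and ends high or low.*

**Proof:** We first describe a scalar search. Suppose the initial state and the parameter vary along a compact curve, with a ray that is not fast at one end and a ray that is not slow at the other. Unless one of these is balanced, they are slow and fast, respectively. Bisect the curve, retaining a slow ray and a fast ray.

Either we meet a balanced ray, or the two sequences have limit points with the same initial state and parameter. These limit points are rays, by the closed graph property. The first is not fast and the second is not slow. Their convex combinations are also rays, and bisecting this segment yields a balanced one. We count this whole procedure as one search; the last part is needed only when there are ties in (2).

Now move along the curve of starts of the other node. Far enough in one direction, time $j$ is strictly upper, so the ray is not slow. Far enough in the other direction, it is strictly lower, so the ray is not fast. Thus one search gives a balanced ray.

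Given a balanced ray, follow it to its first upper or lower time $k$. This exists because $L_N=U_N$. If one node has $S_k^m\ge U_k^m$ and the other has $S_k^n\le L_k^n$, the trial ends. Otherwise, one of three cases holds.

1. *Time $k$ is upper but not lower.* It is not strictly upper, since the ray is not fast. Hence $S_k\in Q_k$, and some node $m$ is empty. The remainder of the ray, viewed from time $k$, is not fast, since otherwise the whole ray would be. Lowering $z^m$ at time $k$ is legal, and lowering it far enough makes time $k+1$ upper. A search over this range gives a balanced ray from time $k$.
2. *Time $k$ is lower but not upper.* Symmetrically, we raise the parameter of a full node.
3. *Time $k$ is both.* Then $L_k^m=S_k^m=U_k^m$ for one node, and the other node is strictly inside its interval. Every change of $z^m$ is legal, and a search over $z^m$ gives a balanced ray from time $k$.

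Repeat with the new ray. The time $k$ increases at each step. None of the three cases can occur at $k=N$, because each requires $L_k^n<U_k^n$ for some node $n$. Hence the trial ends. ∎

### C. The Optimal Policy

**Algorithm 1.** For $j=1,\dots,N$, and for $m=1$ and then $m=2$, bisect $[0,P]$ as follows.

1. Let $a$ be the midpoint of the current interval, and give node $m$ a start with $z^m=a$.
2. Construct a trial by Lemma 4.
3. If $m=1$ and the trial ends high, or $m=2$ and it ends low, keep the lower half. Otherwise keep the upper half.

Freeze $\lambda_j^m$ at the limit of the intervals.

**Theorem 1.** *Algorithm 1 returns a minimizer $\boldsymbol\lambda^*$ of $J$, and the maximum throughput is $J(\boldsymbol\lambda^*)$. A feasible policy is optimal iff:*

*(i) every rate it uses in slot $i$ maximizes $r-\lambda_i^*\cdot c_i(r)$ over $\mathcal R_i$;*

*(ii) node $m$ discards energy after slot $i$ only if $\lambda_i^{*m}=0$;*

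*(iii) between consecutive slots, a node's price falls only if it is empty and rises only if it is full.*

**Proof:** Assume inductively that some minimizer of $J$ agrees with the frozen prices. The values that such minimizers give to the next price form a nonempty closed interval $I$.

By Lemma 3 with $\delta=0$, the lower half is kept only if $I$ meets $[0,a]$, and the upper half only if $I$ meets $[a,P]$. Since $I$ is an interval and meets the current search interval, it also meets the retained half. The limit therefore lies in $I$, which completes the induction. Lemma 1 now gives the maximum throughput.

For a feasible policy and its path, (5) gives
$$\sum_i\rho_i\le\sum_i\big(h_i(\lambda_i^*)+\lambda_i^*\cdot e_i\big)\le\sum_i\big(h_i(\lambda_i^*)+\lambda_i^*\cdot x_i\big)\le J(\boldsymbol\lambda^*).$$
The three inequalities are equalities exactly when (i), (ii) and (iii), respectively, hold. ∎

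Theorem 1 shows that the second battery adds one level of search, whatever the value of $N$. Whenever the maximizer in (i) is unique, it is the optimal rate. For example, with $f_i(r)=(2^{2r}-1)/\gamma_i$, $\phi_i(r)=2^{2r}-1$ and $\mathcal R_i=[0,\bar r]$,
$$r_i^*=\min\left\{\bar r,\ \left[-\tfrac12\log_2\!\big(2\ln2\,(\lambda_i^{*1}/\gamma_i+\lambda_i^{*2})\big)\right]^+\right\}.$$

In the setting of [1], no battery is ever full, so the prices never rise. For strictly convex time-invariant costs, the rates are then nondecreasing and change only when a battery is empty. These are the properties behind the formula of [1]. For linear $\phi$ there may be many optimal policies, and Theorem 1 describes all of them.

Time sharing is essential for nonconvex costs. Without it, the choice $\mathcal R_i=\{0,w_i\}$ and $c_i(r)=(r,r)$, with a single arrival, encodes the subset sum problem.

## III. Computing the Optimal Policy

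We now replace the limits of Section II with a finite computation. We count real arithmetic operations, comparisons, roundings, and evaluations of $r_i(\lambda)$ and its cost, each as one operation.

Let $D=\max_{k,m}\{|L_k^m|,|U_k^m|\}$ and $\Gamma=\max\{2,C,D,P\}$. Fix $0<\varepsilon\le1$ and put $\ell=\log(N\Gamma/\varepsilon)$. Let $\eta$ be the largest number of the form $P/2^q$, with $q\ge0$ an integer, that is at most $\varepsilon/(\kappa N^2\Gamma)$. Here $\kappa$ is a sufficiently large absolute constant, so $q=O(\ell)$.

Let $\hat c_i$ be the bilinear interpolant of $c_i(r_i(\lambda))$ on the grid of mesh $\eta$ in $\Lambda$. Replace $X_i(z)$ by the single point
$$x_i(z)=\hat c_i(\pi(z))+\pi(z)-z.$$
This function is continuous. By Lemma 2, both of its components are nonincreasing in both coordinates of $z$. Along an axis-parallel line, it is affine on each grid cell and on the two outer half-lines.

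It also satisfies (6) with $\delta=4C\eta$. Indeed, moving from a neighboring grid point to $\pi(z)$ changes $h_i$ and the linear term by at most $2C\eta$ each, and we average over these grid points. Lemmas 3 and 4 therefore remain valid.

We will need only trials with $j=1$, and we regard them as continued to time $N$ with their last parameter. A trial is *valid through $T$* if $S_k\in Q_k$ for $1\le k\le T$.

A *chain* is a continuous one-parameter family of trials along which every state is nondecreasing, consisting of finitely many *pieces*. Within a piece, the last parameter takes effect at a fixed time, and only one number varies. This number is a coordinate of that parameter or, at time $0$, a coordinate of $S_0$. For each piece, we store this time together with the state and parameter there.

Suppose a chain has $O(N)$ pieces, all with stored times at least $s$. Any member can be followed to time $T$ in $O(T-s)$ operations. The members that obey the upper bounds through $T$ form an initial part of the chain. We can find its end in $O((T-s)\ell)$ operations: bisect over the pieces, then over the cells of one piece, and then solve linear inequalities. The lower bounds are handled likewise.

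The next two lemmas follow the idea of the funnel method for planar shortest paths [13].

**Lemma 5.** *Let $\Pi$ be valid through $T$. Suppose $s\le T$ is an upper time of $\Pi$ and its parameter does not change after time $s$. In $O((T-s)\ell\log N)$ operations, we can construct a chain beginning at $\Pi$, with at most $T-s$ pieces and stored times in $[s,T)$, such that all members are valid through $T$ and the last has $T$ as an upper time. The symmetric statement holds for lower times.*

**Proof:** There is nothing to do if $T=s$. If $T=s+1$, lower the parameter of an empty node at time $s$ until $T$ is upper. The states only increase, so the lower bounds remain satisfied.

Otherwise, let $M=\lfloor(s+T)/2\rfloor$ and construct the chain for $(s,M)$ recursively. Truncate it at its last member $\Pi'$ that is valid through $T$. If $\Pi'$ was already the last member, then $M$ is an upper time for it. If not, continuity shows that it has an upper time in $(M,T]$. In either case, let $k\in[M,T]$ be that time, and append the chain for $\Pi'$ and $(k,T)$.

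There are two recursive calls on intervals of at most half the length, rounded up, and $O((T-s)\ell)$ further operations. This gives the stated bounds. ∎

**Lemma 6.** *Given a start for one node, we can find a trial that ends high or low in $O(N\ell\log N)$ operations.*

**Proof:** Call a chain a *fan at time $t$ with root $s$* if:

- its members are valid through $t$, and its stored times lie in $[s,t]$;
- the ray from time $t$ of its first member is not fast;
- the ray from time $t$ of its last member is not slow.

The initial search range in Lemma 4 is a fan at $0$ with root $0$. Each later search range in that lemma, at time $k$, is a fan at $k$ with root $k$.

Given a fan, put $T=\min\{N,2t-s+1\}$ and find the interval of members that are valid through $T$.

First, assume that this interval is nonempty. If $T=N$, any member of it reaches the point $Q_N$ and so ends high. Otherwise, discard the other members, and let $\Pi$ be the last remaining one.

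If $\Pi$ has no upper time in $(t,T]$, then by continuity it was the last member of the old fan. Its ray from $T$ is then not slow, since its ray from $t$ was not. If $\Pi$ does have such an upper time, append the chain of Lemma 5. Then append one more piece, which lowers the parameter of an empty node at time $T$ until $T+1$ is upper. Treat the other end symmetrically. This produces a fan at $T$ with root $s$, and adds $O(T-t)$ pieces.

Now assume that the interval is empty. Every ray from $t$ then leaves the sets $Q_k$ by time $T$, and its class is decided at its first exit. For instance, if that exit is strictly upper, the ray is not slow, and it is fast iff it has had no lower time up to and including the exit.

Bisect over pieces and cells, retaining a slow member and a fast member, unless a balanced one appears. In the final cell, the states are affine in the varying number. The class is therefore constant between consecutive values at which some $S_k^m$, $t<k\le T$, crosses $L_k^m$ or $U_k^m$. Sort these $O(T-t)$ values, together with the two endpoints, and bisect over them. Two consecutive values cannot be slow and fast, because both classes are open and the class between them is constant. Hence we find a balanced ray. The step of Lemma 4 now either ends the trial or gives a fan at some $k>t$ with root $k$.

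Each step costs $O((T-s)\ell\log N)$. While the root stays at $s$, the lengths $T-s$ grow geometrically. When the root moves to $k$, we have $k-s\ge t-s+1\ge(T-s)/2$. The cost for each root, except the last, is thus $O(\ell\log N)$ times the distance by which it advances. The last root costs $O(N\ell\log N)$, and the bound follows. ∎

The following lemma is an elementary form of the accuracy certificates of [14].

**Lemma 7.** *Let $g$ map a rectangle with sides at most $2\Gamma$ into $[-K,K]^2$. With $O(\ell^2)$ evaluations of $g$, we can find at most four points $y_p$ and convex weights $\theta_p$ such that*
$$\sum_p\theta_p\,g(y_p)\cdot(y-y_p)\le2K\eta\qquad\text{for every }y\text{ in the rectangle}.$$

**Proof:** Consider first a scalar function $g$ on an interval. If $g\le0$ at the left endpoint, or $g\ge0$ at the right endpoint, use that point alone. Otherwise, bisect to find $y_-<y_+$ within $\eta$ of each other with $g(y_-)>0\ge g(y_+)$. Choose weights with $\theta_-g(y_-)+\theta_+g(y_+)=0$. The sum is then $\theta_-g(y_-)(y_+-y_-)\le K\eta$.

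In two dimensions, fix the first coordinate and apply this procedure to $g^2$. The resulting weighted average of $g^1$ is a function of the first coordinate. Apply the procedure to that function, multiply the weights, and add the two bounds. ∎

**Theorem 2.** *A deterministic algorithm finds a feasible policy with throughput within $\varepsilon$ of the maximum in*
$$O\big(N\log^2N\,\log^4(N\Gamma/\varepsilon)\big)$$
*operations.*

**Proof:** Let $V(s,A;t,A')$ be the value of (3) restricted to slots $s+1,\dots,t$, with $S_s=A$ and $S_t=A'$. It is jointly concave in $A$ and $A'$. This problem has the same form as (3), and its value is the minimum of its own function $J$. Lemmas 3–6 apply to it, since they require of the $Q_k$ only that they be rectangles and that the first and last be points.

Run the first two bisections of Algorithm 1 on this problem, using Lemma 6 and stopping at intervals of length $\eta$. In the proof of Theorem 1, replace the minimizers by the sequences within $N\delta$ of the minimum subject to the frozen prices. These also form a convex set, so every retained interval contains the price of one of them.

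The function $J$ is $(C+2D)$-Lipschitz in each price. We thus obtain the first price pair $\lambda$ of a sequence that is within
$$\varepsilon_1=2\big(N\delta+(C+2D)\eta\big)$$
of $\min J$. The state $A$ enters $J$ only through the term $-\lambda\cdot A$. Hence, for every $\tilde A$,
$$V(s,\tilde A;t,A')\le V(s,A;t,A')-\lambda\cdot(\tilde A-A)+\varepsilon_1. \tag{7}$$

Reversing time and negating the states preserves the increments and the form of the problem. The same procedure therefore gives $\lambda'\in\Lambda$ such that, for every $\tilde A'$,
$$V(s,A;t,\tilde A')\le V(s,A;t,A')+\lambda'\cdot(\tilde A'-A')+\varepsilon_1. \tag{8}$$
Each computation costs $O((t-s)\ell^2\log N)$.

Now let $k=\lfloor(s+t)/2\rfloor$, and consider the concave function
$$G(S)=V(s,A;k,S)+V(k,S;t,A'),\qquad S\in Q_k,$$
whose maximum is $V(s,A;t,A')$. Applying (8) to the first term and (7) to the second, we compute $g(S)\in[-P,P]^2$ with
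$$G(\tilde S)\le G(S)+g(S)\cdot(\tilde S-S)+2\varepsilon_1.$$
By Lemma 7 and concavity, the point $\sum_p\theta_py_p$ maximizes $G$ to within $2\varepsilon_1+2P\eta$. Fix $S_k$ at this point and recurse on both halves.

Starting from $(s,t)=(0,N)$, there are $N-1$ splits. The resulting path is therefore within $O(N^2\Gamma\eta)$ of the value of (3). Each of the $O(\log N)$ levels costs $O(N\ell^4\log N)$.

It remains to recover the rates. For slot $i$, with increment $x$, apply Lemma 7 on $\Lambda$ to $g(\lambda)=c_i(r_i(\lambda))-x$, with $K=C+2D$. Time-share the rates $r_i(y_p)$ with weights $\theta_p$. Then $e_i-x=\sum_p\theta_pg(y_p)$, and
$$\begin{aligned}\rho_i-P\sum_m(e_i^m-x^m)^+&=\rho_i-\max_{\lambda\in\Lambda}\lambda\cdot(e_i-x)\\&\ge\sum_p\theta_p\big(h_i(y_p)+y_p\cdot x\big)-2K\eta\\&\ge u_i(x)-2K\eta.\end{aligned}$$
Lemma 1 now gives a feasible policy. Its total loss is $O(N^2\Gamma\eta)$, which is at most $\varepsilon$ by the choice of $\kappa$. ∎

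Since the arrivals must be read, the dependence on $N$ is optimal up to logarithmic factors.

## IV. Two-Way Channel

Suppose that each node sends data to the other, as in the decoding cost model of [7]. At rates $r$ and $r'$, chosen from separate rate sets, the costs are
$$\big(f_i(r)+\phi_i'(r'),\ \phi_i(r)+f_i'(r')\big).$$
Here primes label the reverse link, and all four functions satisfy the assumptions of Section II.

**Corollary 1.** *Theorems 1 and 2 hold for maximizing any positively weighted sum of the two throughputs, with condition (i) imposed on each link.*

**Proof:** Absorb the weights by rescaling the rates, and let $\bar r$ and $C$ bound the total rate and cost. Then $h_i$ is a sum of two functions of the form (2), so it satisfies the inequality of Lemma 2. The total cost of the two smallest maximizers is nonincreasing in each price. These are the only consequences of having a single rate that were used. Lemma 1 holds with $K_i$ formed from pairs of rates, and the remaining proofs are unchanged. ∎

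## V. Numerical Results

We measure rates in nats and take $f(r)=\phi(r)=e^r-1$, as in the numerical section of [1]. Both nodes then spend power $p$ to achieve rate $\log(1+p)$. Consider six slots with
$$E^1=[10,0,14,0,17,0],\qquad E^2=[11,11,0,11,5,11].$$

With unlimited batteries, the formula of [1] gives the powers $[5,5,7,7,8.5,8.5]$. For these cost functions, that formula gives rational powers whenever the arrivals are rational. We now limit only the receiver's battery, to $B^2=11$. The use of Galois theory to exclude closed forms follows [15].

**Theorem 3.** *This instance has the unique optimal power sequence*
$$p^*=[\tau+2,\ 8-\tau,\ \tau+3,\ 11-\tau,\ \tau+5,\ 12-\tau],$$
*where $\tau\in(3,3.5)$ is a root of*
$$w(t)=6t^5-105t^4-28t^3+5355t^2-252t-48384.$$
*None of these powers can be expressed by radicals over $\mathbb Q$.*

**Proof:** A root exists because $w(3)=-8748$ and $w(3.5)=2527$. The polynomial $w$ is the derivative of $(t+3)(t+4)(t+6)(t-9)(t-12)(t-13)$. Hence
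$$\frac1{\tau+3}+\frac1{\tau+4}+\frac1{\tau+6}=\frac1{9-\tau}+\frac1{12-\tau}+\frac1{13-\tau}. \tag{9}$$
Put
$$\alpha=\frac1{9-\tau}-\frac1{\tau+3},\qquad\alpha'=\frac1{\tau+6}-\frac1{13-\tau}.$$
Both are positive on $(3,3.5)$. Give the receiver the prices $[0,\alpha,\alpha,\alpha',\alpha',0]$. Give the transmitter, on the three consecutive pairs of slots, the prices
$$\frac1{\tau+3}\ >\ \frac1{\tau+4}-\alpha=\frac1{12-\tau}-\alpha'\ >\ \frac1{13-\tau}.$$
The equality is (9), and the last inequality follows from $\tau>3$. The two prices in slot $i$ sum to $1/(1+p_i^*)$, so $\log(1+p_i^*)$ is the unique maximizer in (i).

Direct substitution shows that the policy is feasible. The transmitter is empty after slots 2, 4 and 6, and discards nothing. The receiver starts slots 2 and 4 full, is empty after slots 3 and 5, and discards energy only after slots 1 and 6. Thus (ii) and (iii) hold. The inequalities in the proof of Theorem 1 now show that the policy is optimal and that every optimal policy uses the same rates.

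The polynomial $w$ is irreducible by Eisenstein's criterion at $7$, since $7$ divides every coefficient except the leading one and $49\nmid48384$. Moreover,
$$w(t)\equiv(t-2)(t-4)(t^3+t^2+2)\pmod 5,$$
and the cubic has no root modulo $5$. By Dedekind's theorem, the Galois group of $w$ contains a 3-cycle. A transitive subgroup of $S_5$ containing a 3-cycle contains $A_5$, and so is not solvable. Therefore $\tau$, and with it every $p_i^*$, cannot be expressed by radicals. ∎

Numerically, $\tau\approx3.389$ and $p^*\approx[5.389,4.611,6.389,7.611,8.389,8.611]$. The power drops in the second slot, although the channel is static. Equation (9) couples all six slots, because the periods of constant price at the two nodes overlap.

## VI. Conclusions and Future Directions

We solved the offline single-user problem with decoding costs for arbitrary battery capacities and time-varying nondecreasing costs. The solution uses two levels of scalar search, characterizes all optimal policies, and leads to a deterministic nearly linear algorithm. It also covers the two-way channel. The six-slot example shows that some root finding is unavoidable.

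Our results are limited to two batteries. They do not cover the two-hop, multiple access and broadcast networks of [1], which have three or more. The corner test relies on reversing the order of one price. When three batteries pay for the same rate, no choice of reversals changes the sign of all three pairwise couplings. We do not know whether these networks can be solved exactly by scalar searches whose nesting depth is independent of $N$.
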